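# Optimal double-tree shortcutting by Held–Karp and halving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deineko and Tiskin proved that a minimum-weight shortcutting of a doubled tree, with $n$ nodes and at most $d$ children per node, can be found in $O(4^d n^2)$ time and $O(4^d n)$ memory. Their proof uses two dynamic programs, one for the optimal weight and one for the tour. We give a shorter proof that uses a single Held–Karp table per node and no second dynamic program. The tour is recovered by calling the same algorithm on trees of at most half the size. This also lowers the memory to $O(2^d n)$. A short optional refinement gives $O(2^d n^2)$ time in the same memory.

## 1. Introduction

Let $T$ be a tree on $n\ge 3$ nodes, and let $c(x,y)=c(y,x)$ be a weight for each pair of distinct nodes. Double every edge of $T$, take any Euler tour, and keep exactly one occurrence of each node. We call the resulting Hamiltonian cycle a **tour of $T$**. The *minimum-weight double-tree shortcutting problem* asks for a lightest tour of $T$. The tree comes with a root, and $d$ is the maximum number of children of a node.

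In the application to Metric TSP, $c$ is a metric and $T$ is a minimum spanning tree, which Prim's algorithm finds in $O(n^2)$ time and $O(n)$ memory. We use the usual unit-cost model. Input weights can be read in constant time and do not count as working memory, and subsets are stored as bit masks.

### Previous results

Burkard, Deineko and Woeginger [3] showed that the problem is polynomial for bounded $d$. Their algorithm, as analysed in [5], takes $O(n^3+2^d n^2)$ time and $O(2^d n^2)$ memory.

The main theorem of Deineko and Tiskin [5] is that an optimal tour can be found in **$O(4^d n^2)$ time and $O(4^d n)$ memory**. Their proof, the simplest previous one we know, has two parts.

* The *upsweep* finds the optimal weight in $O(4^d n^2)$ time and $O(2^d n)$ memory. It computes a main table and an auxiliary table indexed by two subsets, the latter by a four-case recurrence.
* The *downsweep* finds the tour in a further $O(4^d n)$ time, provided all $O(4^d n)$ auxiliary values were kept. It decomposes the solution along a tree path, builds a layered graph of bipartitions of child sets, solves a shortest-path problem in that graph, and recurses on the pieces.

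The abstract of an earlier report by the same authors [4] announces $O(2^d n^2)$ time with $O(4^d n)$ memory. We have seen only that abstract. The later paper [5] states the time as $O(4^d n^2)$.

### What is new

**Theorem 1.** *For arbitrary symmetric real weights, a lightest tour of $T$ and its weight can be found in $O(4^d n^2)$ time and $O(2^d n)$ memory.*

This contains the main theorem of [5], and it finds the tour within the memory that [5] uses for the weight alone.

The new observation is that **reconstruction is a smaller instance of the original problem**. Once we know where an optimal tour enters and leaves a subtree, the missing path is a tour of that subtree with one prescribed edge removed. Since tours do not depend on the root, each call can root its tree at a centroid, and then the instance sizes halve. This removes both the auxiliary table and the downsweep. The price is recomputation: reconstruction no longer has a separate linear time bound, but it adds only a constant factor to the total bound.

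The complete proof is Section 2. Section 3, which is not needed for Theorem 1, proves the following refinement.

**Theorem 2.** *The time in Theorem 1 can be reduced to $O(2^d n^2)$, still with $O(2^d n)$ memory.*

**Credit.** The subset recurrence is that of Bellman [1] and Held and Karp [6], applied to trees in [3]. From [5] we keep the ideas of tabulating only paths that start at the root of a subtree and of counting node pairs by their lowest common ancestor. Saving memory by recursive recomputation goes back to Hirschberg [7], and Brandes [2] uses a related recursion to order the leaves of balanced binary trees. No result of these papers is assumed below.

## 2. Proof of Theorem 1

### 2.1 Sweeps

Write $T_u$ for the subtree rooted at $u$ (or its node set), $C(u)$ for the set of children of $u$, and $y\wedge z$ for the lowest common ancestor of $y$ and $z$.

A **sweep of $u$** is a path formed by concatenating the following **blocks** in any order: the single node $u$, and one sweep of each child of $u$. By induction, the reverse of a sweep is a sweep. The ends $y,z$ of a sweep of $u$ satisfy $y\wedge z=u$, because they lie in different blocks unless $u$ is a leaf.

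**Lemma 1.** *Let $|T_u|\ge3$.*

*(a) The tours of $T_u$ are exactly the sweeps of $u$, closed into cycles.*

*(b) If $y\wedge z=u$, the sweeps of $u$ with ends $y,z$ are exactly the paths obtained by deleting the edge $yz$ from a tour of $T_u$ that contains it.*

*Proof.* (a) An Euler tour of a doubled tree enters and leaves each child subtree exactly once. So the Euler tours, written from $u$ back to $u$, are exactly the sequences $u\,E_1\,u\,E_2\cdots u\,E_k\,u$, where the $E_i$ are Euler tours of the child subtrees, written in the same way and taken in any order. By induction, keeping one occurrence of each node gives exactly the sweeps of $u$.

(b) By (a), closing such a sweep gives such a tour. Conversely, a tour is a cyclic arrangement of blocks. If it contains $yz$, then $y$ and $z$ lie in different blocks, since $y\wedge z=u$. Deleting $yz$ therefore cuts the cycle between two blocks and leaves a sweep. ∎

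### 2.2 One table per node

Read from the root $r$, a tour of $T$ consists of $r$ followed by one sweep of each child of $r$. Its **outline** is the order of these sweeps, together with the first and last node of each.

**Lemma 2.** *For arbitrary symmetric real weights, the weight and outline of some optimal tour can be found in $O(4^d n^2)$ time and $O(2^d n)$ memory.*

*Proof.* For $U\subseteq C(u)$ and $z\in T_u$, consider the paths that consist of $u$ followed by one sweep of each node of $U$, in any order, and that end at $z$. Let $H_u(U,z)$ be their least weight, or $\infty$ if there is no such path.

Cut a sweep of $v$ at the node $v$ and reverse the first part. This gives two paths of the kind just defined, on complementary subsets of $C(v)$. Conversely, any two such paths glue to a sweep. So for $y\wedge z=v$, the least weight of a sweep of $v$ from $y$ to $z$ is

$$
S(y,z)=\min_{W\subseteq C(v)}\bigl[H_v(W,y)+H_v(C(v)\setminus W,\,z)\bigr]. \tag{1}
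$$

We do not store $S$. We evaluate (1), in $O(2^d)$ time, whenever a value is needed.

Let $v\in U$ and $z\in T_v$. A path counted by $H_u(U,z)$ consists of a path counted by some $H_u(U\setminus\{v\},x)$, an edge $xy$, and a sweep of $v$ from $y$ to $z$. Every such concatenation is allowed. Minimizing first over $x$ and then over $y$ gives the Held–Karp step

$$
g(y)=\min_{x\in T_u\setminus T_v}\bigl[H_u(U\setminus\{v\},x)+c(x,y)\bigr]\qquad(y\in T_v), \tag{2}
$$

$$
H_u(U,z)=\min_{y:\;y\wedge z=v}\bigl[g(y)+S(y,z)\bigr]\qquad(z\in T_v). \tag{3}
$$

Here $g$ is a scratch vector, computed once for each triple $(u,U,v)$. The entries not given by (3) are all $\infty$, except that $H_u(\emptyset,u)=0$.

Compute the tables from the leaves upwards, taking the sets $U$ in increasing order of their bit masks. The optimal weight is

$$
\min_{z\ne r}\,\bigl[H_r(C(r),z)+c(z,r)\bigr].
$$

Record the minimizing $x,y$ with each entry of the root table $H_r$. Following these records back from the best $z$ gives the outline.

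*Time.* A pair $(x,y)$ in (2) determines $u=x\wedge y$ and the child $v$ whose subtree contains $y$. A pair $(y,z)$ in (3) determines $v=y\wedge z$ and its parent $u$. Each pair occurs with at most $2^d$ sets $U$. Hence (2) and (3) have $O(2^d n^2)$ terms in all, each costing $O(2^d)$ time.

Listing the terms is no extra work. Each range of minimization in (2) and (3) is a subtree, or a subtree minus one child subtree, so it consists of at most two intervals in preorder.

*Memory.* The table $H_u$ has at most $2^d|T_u|$ entries. Discard it when its parent's table is complete. Apart from the table under construction, the stored tables then belong to disjoint subtrees, so the memory is $O(2^d n)$. ∎

### 2.3 Halving

The following procedure returns a lightest tour of a tree with $m\ge3$ nodes and arbitrary symmetric real weights.

1. Root the tree at a centroid, that is, a node whose removal leaves components of at most $m/2$ nodes. (To find one in linear time, start at any root and descend into a child subtree with more than $m/2$ nodes for as long as there is one.)
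2. Find an optimal outline by Lemma 2, and discard the tables.
3. For each child $v$ of the root, fill in a sweep between the prescribed ends $y,z$. If $|T_v|\le2$, the ends determine the sweep. Otherwise put $M=1+\sum_e|c(e)|$, summed over the unordered pairs in $T_v$. Solve $T_v$ recursively with the weight of $yz$ temporarily lowered by $M$, and delete $yz$ from the tour returned.

*Correctness.* We use induction on $m$. In step 3, some tour of $T_v$ contains $yz$, by Lemma 1(b). Before the weight is lowered, any two tours of $T_v$ differ in weight by less than $M$. The recursive call therefore returns a tour that contains $yz$ and is lightest among those that do. By Lemma 1(b), deleting $yz$ gives a lightest sweep of $v$ with ends $y,z$.

So the output is obtained from an optimal tour by replacing each block with a lightest sweep having the same ends. It is a tour by Lemma 1(a), and it is no heavier.

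*Time.* Every node of $T$ has at most $d+1$ neighbours, so Lemma 2 applies in every call with $d+1$ in place of $d$. The trees at recursion depth $j$ are disjoint and have at most $n/2^j$ nodes each. The squares of their sizes thus sum to at most $n^2/2^j$.

The weights at depth $j$ are the input weights with $j$ corrections. Keep the corrections on a stack, so that reading a weight takes $O(j+1)$ time. The total time, including the computation of the numbers $M$, is

$$
O\Bigl(4^{d}n^2\sum_{j\ge0}\frac{j+1}{2^{j}}\Bigr)=O(4^d n^2).
$$

*Memory.* Only one call holds tables at any moment. A waiting call on $m$ nodes holds $O(m)$ words, and these sizes at least halve along the call stack. The total is $O(2^d n)$. This proves Theorem 1. ∎

The corrections do not create large numbers. The quantity $1+\sum_e|c(e)|$ at most doubles at each of at most $\log_2 n$ levels, so integer weights need only $O(\log n)$ extra bits.

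## 3. Proof of Theorem 2

Let $p_v$ be the number of ordered pairs $(y,z)$ with $y\wedge z=v$, so that $\sum_v p_v=n^2$. In Lemma 2, everything except (3) already takes $O(2^d n^2)$ time. For each $v$, formula (3) is applied to at most $2^d$ vectors $g$. It therefore suffices to make each application cost $O(p_v)$, after $O(2^d p_v)$ preprocessing.

*Case $p_v\le 2^d|T_v|$.* When $H_v$ is complete, use (1) to list all $p_v$ triples $(y,z,S(y,z))$, in $O(2^d p_v)$ time. The list fits in the $O(2^d|T_v|)$ memory already allowed for $H_v$, and is discarded with it. One scan of the list evaluates (3) for all $z$.

*Case $p_v>2^d|T_v|$.* Substitute (1) into (3) and exchange the minima, which gives the order of evaluation used in [5]:

$$
b(W)=\min_{y\in T_v}\bigl[g(y)+H_v(W,y)\bigr],
$$

$$
H_u(U,z)=\min_{W\subseteq C(v)}\bigl[b(W)+H_v(C(v)\setminus W,\,z)\bigr].
$$

Letting $y$ range over all of $T_v$ changes nothing. Indeed, a finite sum $H_v(W,y)+H_v(C(v)\setminus W,z)$ is the weight of a sweep of $v$ from $y$ to $z$, which forces $y\wedge z=v$. Evaluating these formulas for all $W$ and $z$ takes $O(2^d|T_v|)=O(p_v)$ time and $O(2^d)$ scratch memory.

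In both cases a minimizing $y$ can be carried along with each value. So Lemma 2 holds with $O(2^d n^2)$ time and the same memory, and Section 2.3 applies with $2^d$ in place of $4^d$. ∎

When $T$ is a star rooted at its centre, every Hamiltonian cycle is a tour of $T$ and $d=n-1$. Theorem 2 then gives exactly the Bellman–Held–Karp bounds for the unrestricted TSP: $O(2^n n^2)$ time and $O(2^n n)$ memory.
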